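# Multicast Capacity of Random Wireless Networks via Multiscale Tessellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Poisson network of about $n$ nodes in which every node multicasts to $k$ random destinations and link rates are set by the SINR. The published upper and lower bounds on the per-session capacity differ by up to a factor $\sqrt{\log n}$, and a later preprint asserts that the lower bounds are tight. We show that they are not. For bounded spectral efficiency we determine the order of the capacity for every $k$ and every node density. It is $\Theta(1/(\sqrt{nk}+\min\{k\log n,n\}))$ in dense networks. In extended networks with uniformly chosen destinations and path loss exponent $\alpha>2$, it is $\Theta(1/(\sqrt{nk}+k(\log n)^{\alpha/2}))$. When the rate $\log_2(1+\mathrm{SINR})$ is not capped, we show that the dense capacity is $\Theta(1/\sqrt{nk})$ all the way from unicast to broadcast. The schemes tessellate the network at many scales and divide the transmission time among the scales according to the local voids of the node process.

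**Keywords:** Multicast capacity, scaling laws, generalized physical model, percolation, stochastic geometry.

## I. Introduction

A multicast session is only as fast as its worst-placed destination. With few destinations per session this hardly matters, because long-distance relaying uses most of the resources. With many destinations, nodes that lie in or behind an empty region become the bottleneck. The capacity then depends on how well traffic can be carried across the rare voids of the node process.

Liu and Andrews [1] studied the worst-receiver effect for clusters of receivers under ALOHA. They expressed multicast outage through a Poisson void probability. They then reduced it by tessellating a cluster, using one randomly chosen relay per region, and sharing a delay budget among the regions. We study the same effect in a problem they do not consider: the capacity of a scheduled network, in the sense of Gupta and Kumar [2], whose sessions span the whole network. Like theirs, our schemes use a tessellation with one randomly chosen relay per region, but it is made at all scales, and the transmission time is shared among the scales.

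### A. Motivation and Related Work

Franceschetti, Dousse, Tse and Thiran [3] attained the unicast rate $\Theta(1/\sqrt n)$ with percolation highways. Multicast was studied under the protocol model in [4], [5], and under the generalized physical (Gaussian channel) model in [6]–[8]. Write $\lambda^*$ for the per-session capacity and $L=\log n$. We quote the best bounds for $\Theta(n)$ sessions, up to constants, from their summary in [9].

For dense networks, Keshavarz-Haddad and Riedi [6] obtained
$$\sqrt{nk}+\min\{kL,n\}\ \lesssim\ 1/\lambda^*\ \lesssim\ \sqrt{nk}+\min\{kL^{3/2},\sqrt{nkL},n\}.\tag{1}$$
For extended networks, Wang et al. [8], improving on [7], reported
$$\sqrt{nk}+kL^{\frac\alpha2}\ \lesssim\ 1/\lambda^*\ \lesssim\ \sqrt{nk}+kL^{\frac\alpha2}+\min\{kL^{\frac{\alpha+1}2},\sqrt{nk}\,L^{\frac{\alpha-1}2}\}.\tag{2}$$
These bounds leave gaps for $n/L^3\ll k\ll n/L$ and $n/L^{\alpha+1}\ll k\ll n/L$, respectively. The preprint [9] asserts that the right-hand sides are the true orders. Our results disprove this. Information-theoretic results such as [10] allow physical-layer cooperation, but their precision is a factor $n^{o(1)}$, which does not resolve these gaps.

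We use several earlier ideas:

- Disjoint crossings serve as highways in [3], and a flow is split over such crossings in [11].
- Parallel low-SINR links appear in [8], [9].
- Our converses build on the isolated-node argument of [12], the cluster and arena arguments of [6], [13], and the disjoint-disc argument of [2], [14].
- Chains of crossing rectangles and block renormalization are standard in percolation theory [15].

### B. Main Contributions

The schemes behind (1) and (2) use two hop lengths: constant on the highways, and $\sqrt{\log n}$ for access to them. We use all dyadic lengths in between. There are $\Theta(\log\log n)$ of these, so giving each its worst-case time would still lose a factor $\log\log n$ in dense networks. The main step is a joint void-probability estimate. It shows that the obstacles of *all* scales in one neighborhood together cost no more, in order, than the worst obstacle of a single scale.

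With matching converses, this gives the capacity order for all $k$ and all densities under bounded spectral efficiency (Theorem 1). We treat both rules for choosing destinations that occur in the literature. They give the same order in dense networks and different orders in extended ones.

We then show that unbounded spectral efficiency removes the void bottleneck from dense networks altogether (Theorem 2). Table II collects the results.

### C. Paper Organization

Section II gives the model and the tessellation. Sections III and IV treat bounded and unbounded spectral efficiency, and Section V concludes. Proofs are in the appendices.

**Table I. Main notation**

| Symbol | Definition |
|---|---|
| $\Phi$, $N$ | node process, number of nodes |
| $k$, $\kappa$ | destinations per session, $\min\{k\log n,n\}$ |
| $s$, $\gamma$ | SNR at unit distance, $(\log n)^{\alpha/2}/s$ |
| $w_j$, $q_j$ | side of a $j$-cell, number of its relays |
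| $t$, $J$, $H$ | void budget, top level, side of a block |
| $D_j$, $h_j$ | largest barrier span and corridor width at level $j$ |

**Table II. Order of $1/\lambda^*$ for $1\le k\le n$**

| Network | Uniform rule | Nearest-node rule |
|---|---|---|
| Extended | $\sqrt{nk}+k(\log n)^{\alpha/2}$ | $\sqrt{nk}+\kappa(\log n)^{\alpha/2}$ |
| Dense, bounded efficiency | $\sqrt{nk}+\kappa$ | $\sqrt{nk}+\kappa$ |
| Dense, unbounded efficiency | $\sqrt{nk}$ | $\sqrt{nk}$ |

## II. Network Model and Preliminaries

### A. Poisson Network Model for Multicast Sessions

After rescaling, the nodes form a Poisson point process $\Phi$ of unit intensity in $Q=[0,\sqrt n)^2$. Each of the $N$ nodes is the source of one session. Given $\Phi$, the sessions choose their destinations independently by one of two rules, where $1\le k\le n$.

- *Uniform rule:* the destinations are a uniformly random set of $\min\{k,N-1\}$ other nodes.
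- *Nearest-node rule* (used in [9]): the destinations are the nodes nearest to $k$ independent uniform points of $Q$.

The source and destinations of a session are its *terminals*.

A *pattern* consists of a set $\mathcal T$ of transmitters and a nonempty receiver set $Y_x$ for each $x\in\mathcal T$. All these sets are disjoint, so a node either transmits or decodes at most one signal. All nodes use the same power, and
$$\mathrm{SINR}(x,y)=\frac{g(|x-y|)}{1/s+\sum_{x'\in\mathcal T\setminus\{x\}}g(|x'-y|)}.$$
The path loss $g(d)$ is either $d^{-\alpha}$ or $\min\{1,d^{-\alpha}\}$, with $\alpha>2$. Transmitter $x$ sends at the rate of its weakest link,
$$r_x=\min_{y\in Y_x}f(\mathrm{SINR}(x,y)).$$
The spectral efficiency is *unbounded* if $f(z)=\log_2(1+z)$, and *bounded* if $f(z)=\min\{1,\log_2(1+z)\}$.

A node density $\mu\in[1,n]$ before rescaling corresponds to $s=\mu^{\alpha/2}$, so $1\le s\le n^{\alpha/2}$. The *dense* network has $s=n^{\alpha/2}$. The *extended* network has $s=1$ and $g(d)=\min\{1,d^{-\alpha}\}$. There $\mathrm{SINR}\le1$, so the two rate functions agree.

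### B. Definition of Multicast Capacity

Time sharing among patterns produces a network of noiseless one-to-many links.

**Definition 1 (Multicast capacity).** The capacity $\lambda^*$ is the supremum of the rates that some such network can deliver simultaneously from every source to all its destinations. Coding at the nodes is allowed.

For achievability we describe random routes. One unit of a session's data is cut into *fragments*, one for each outcome of the random choices, with size equal to its probability. The *load* of a link is therefore the expected number of sessions using it. If all loads can be served in time $T$, pipelining gives $\lambda^*\ge1/T$.

For the converses, let $\nu(A)$ count the sessions with source outside a region $A$ and a destination in $A$. Let $F(A)$ be the sum of $r_x$ over transmitters $x\notin A$ with $Y_x\cap A\ne\emptyset$. The cut-set bound says that a schedule achieving rate $\lambda$ satisfies, for every $A$,
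$$\lambda\,\nu(A)\le\text{time average of }F(A).\tag{3}$$

Logarithms are natural unless marked. The constants $c,C>0$ and those in asymptotic notation depend only on $\alpha$, and on $\epsilon$ in Theorem 2. "With high probability" (w.h.p.) refers to $n\to\infty$ along arbitrary sequences $k(n)$, $s(n)$. We assume throughout that $n/2\le N\le2n$, which holds w.h.p.

### C. Multiscale Tessellation

Choose $w_0\in[256,512)$ so that $\sqrt n/w_0$ is a power of two. The numbers $w_j=2^jw_0$ are the *dyadic lengths*. Tessellate $Q$ into *$j$-cells* of side $w_j$. A *dyadic rectangle* is a product of two intervals of the form $[iw,(i+1)w)$, each with its own dyadic length $w$.

The *core* of a cell $z+[0,w)^2$ is $z+[3w/8,w/2)^2$. Cores have three useful properties.

- They arise from repeated bisection of $Q$, so any two are nested or disjoint.
- A core is at distance at least $3w/8$ from the outside of its cell.
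- The core of a $j$-cell is at distance at least $w_j/8$ from the cores of its four children.

A $j$-cell is *open* if its core contains at least $w_j^2/128$ nodes, which is half the mean. Otherwise it is *closed*. In an open cell we fix $q_j=\lceil w_j^2/128\rceil$ core nodes as *relays*.

A horizontal *lane* of a rectangle of $j$-cells is a path of open $j$-cells from its first column to its last, with consecutive cells sharing an edge. Vertical lanes are defined likewise. A horizontal and a vertical lane of $j$-cells in the same rectangle always share a cell.

## III. Multicast Capacity with Bounded Spectral Efficiency

We first measure the obstacles at each scale. We then route around them and show that the resulting rate is optimal.

### A. Barriers and Good Blocks

Let $t\ge t_0$, where $t_0$ is a large absolute constant. Let $J$ be least with $w_J^2\ge t$, so that $w_J^2<4t$. Tessellate $Q$ into *blocks* of dyadic side $H\ge2t$, and put
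$$\tau=t+2^{16}J\log H.$$
Since $J\le\log_2H$ and $t_0$ is large, $\tau\le H$.

**Definition 2 (Barriers and good blocks).** A *$j$-barrier of span $uw_j$* in a block is a self-avoiding path of its $j$-cells, consecutive cells sharing at least a corner, that meets at least $u$ rows or at least $u$ columns and has fewer than $3u/4$ open cells. Let $D_j$ be the largest such span, or $0$ if there is none. The block is *good* if

1. each of its $J$-cells is open and holds at most $2w_J^2$ nodes, and
2. $\sum_{j<J}w_jD_j\le\tau$.

Otherwise it is *bad*. A good block is *interior* if every block touching it is good.

Whether a block is good depends only on the nodes inside it.

**Lemma 1.** *A block is bad with probability at most $2H^2e^{-t/2^{14}}$.*

*Proof:* See Appendix II-A. ∎

**Remark 1.** One void can create barriers at many scales, so the $D_j$ are dependent. The proof shows that the barriers nevertheless force an underpopulated set of area $\Omega(\sum_jw_jD_j)$.

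### B. Multicast over Multiscale Lanes

In a good block, for $0\le j\le J$, let $h_j$ be the least dyadic length that is at least $w_J$ and exceeds $D_i$ for all $j\le i<J$. Put $h_{-1}=H$. Since $D_i\le\tau/w_0<H$, we have $H\ge h_0\ge\dots\ge h_J=w_J$. Also $h_j\le w_J+2\sum_{j\le i<J}D_i$, and hence
$$\sum_{j=1}^Jw_jh_{j-1}=2\sum_{j<J}w_jh_j\le2w_J^2+8\sum_{i<J}w_iD_i\le16\tau.\tag{4}$$

For a node $x$ in the block and even $j$, the *corridor* $R_j(x)$ is the dyadic rectangle containing $x$ with horizontal side $h_{j-1}$ and vertical side $h_j$. We use its horizontal lanes of $j$-cells. For odd $j$ the two directions are exchanged. The corridors of one level tile the block.

By Proposition 1 in Appendix I, we can fix at least $3h_j/(4w_j)$ disjoint lanes in each corridor of level $j<J$. The corridor $R_J(x)$ is itself a lane, and it contains the $J$-cell of $x$. With $u=H/w_0$, we also fix at least $3u/4$ disjoint horizontal lanes of $0$-cells across the whole block, and at least $3u/4$ disjoint vertical ones.

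Each session makes the following independent uniform choices.

1. **Relays.** Choose one relay in every open cell of level at most $J$ in every good block. To use a lane is to link the chosen relays of its consecutive cells.

2. **Trunks.** In every good block, use one of the fixed horizontal lanes and one of the fixed vertical lanes. They meet and form the block's *trunk*.

3. **Bridges.** Take two good blocks side by side. The fixed horizontal lanes of the left block end in at least $3u/4$ distinct rows. Those of the right block start in at least $3u/4$ distinct rows. Hence at least $u/2$ disjoint pairs join into lanes across both blocks. Use one of these. It meets both trunks. Treat vertical neighbors in the same way.

4. **Access chains.** For each terminal $x$ in an interior block, use one fixed lane of $R_j(x)$ for each $0\le j\le J$. The lane of $R_j(x)$ crosses $R_{j-1}(x)$ transversally, so one of its cells has a child on the lane of $R_{j-1}(x)$. Link the relays of these two cells. The lane of $R_0(x)$ meets the trunk.

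5. **Terminal hops.** Pair the $J$-cells of each block into adjacent *siblings*. Link each such terminal $x$ to the relay of its sibling cell, and link that relay to the relay of the cell of $x$.

The link at $x$ in step 5 is a *terminal hop*. All other links are *relay hops*. These hops connect every terminal in an interior block to the trunk of that block, and they connect the trunks of adjacent good blocks. We reserve each hop in both directions.

**Lemma 2.** *Suppose $kt\ge\log n$. W.h.p., all relay hops can be served in time*
$$O\!\left(n/H+kH+k\tau\,t^{\alpha/2-1}/s\right).\tag{5}$$
*All terminal hops can be served in time $O(kt(1+t^{\alpha/2}/s))$. Under the uniform rule they can also be served in time $O((k+\log n)(t+t^{\alpha/2}/s))$. Only point-to-point links of bounded efficiency are used.*

*Proof:* See Appendix II-B. ∎

### C. Multicast Capacity

Two kinds of cuts limit the rate. The first reflects the cost of transport, and the second the largest voids.

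**Lemma 3.** *For either rate function and either destination rule, $\lambda^*=O(1/\sqrt{nk})$ w.h.p.*

*Proof:* See Appendix II-C. ∎

**Lemma 4.** *Suppose the efficiency is bounded and $k>\sqrt n$. W.h.p., $1/\lambda^*=\Omega(\kappa+k\gamma)$ under the uniform rule, and $1/\lambda^*=\Omega(\kappa+\kappa\gamma)$ under the nearest-node rule.*

*Proof:* See Appendix II-D. ∎

**Theorem 1.** *Suppose the spectral efficiency is bounded, $1\le k\le n$ and $1\le s\le n^{\alpha/2}$. Let $\kappa=\min\{k\log n,n\}$ and $\gamma=(\log n)^{\alpha/2}/s$. Then w.h.p.*
$$\frac1{\lambda^*}=\begin{cases}\Theta(\sqrt{nk}+\kappa+k\gamma)&\text{under the uniform rule},\\ \Theta(\sqrt{nk}+\kappa+\kappa\gamma)&\text{under the nearest-node rule}.\end{cases}$$

*Proof:* See Appendix II-E. ∎

**Scaling laws of the classical networks.** In a dense network $\gamma\to0$, so the left-hand side of (1) is the true order. In an extended network with the uniform rule, the left-hand side of (2) is the true order. At $k=n/\log^2n$, both capacities exceed the earlier achievable rates by a factor of order $\sqrt{\log n}$.

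**Remark 2.** For $k\le n/\log n$, our scheme uses only routing, equal powers and point-to-point links, and it covers the nearest-node rule. It is therefore admissible in the model of [9]. For $n/\log^3n\ll k\ll n/\log n$ it exceeds the dense upper bound asserted there.

**Remark 3.** Under the nearest-node rule, a node alone in a void attracts $\Theta(\kappa)$ sessions rather than $\Theta(k)$. With this rule, and one decoded signal per node, the extended capacity at $k=n/\log^2n$ is smaller than the achievable rate reported in (2). So the right-hand side of (2) is not the true order under either rule.

## IV. Multicast Capacity with Unbounded Spectral Efficiency

The term $\kappa$ in Theorem 1 arises because an isolated cluster can receive only $O(1)$ bits per unit time. Large voids are far apart, however. If only their neighborhoods are active, they enjoy a very high SINR.

### A. Multicast over Isolated Zones

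We now take $t$ of order $\sqrt{n/k}$, even when this is much smaller than $\log n$. Bad blocks then occur. We cover them by *zones* of levels $i=0,1,\dots$, and broadcast every session once inside each zone. Zones of level $i$ are sparse enough to support rate $\Omega(2^it)$, so the times spent on the levels form a geometric series.

**Theorem 2.** *Suppose the spectral efficiency is unbounded and $n^\epsilon\le s\le n^{\alpha/2}$ for a fixed $\epsilon>0$. For either destination rule and all $1\le k\le n$, w.h.p.*
$$\lambda^*=\Theta\!\left(1/\sqrt{nk}\right).$$

*Proof:* See Appendix II-F. ∎

### B. Capacity Gain Achieved by Unbounded Efficiency

In a dense network, the ratio of the capacities in Theorems 2 and 1 is
$$\Theta\!\left(1+\min\left\{\sqrt{k/n}\,\log n,\ \sqrt{n/k}\right\}\right).$$
This is bounded for $k=O(n/\log^2n)$ and for $k=\Theta(n)$. It peaks at order $\sqrt{\log n}$ when $k=n/\log n$. Thus the converse in (1) is tight when link rates are bounded, but it fails when one-to-many links may use the full rate $\log_2(1+\mathrm{SINR})$.

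## V. Conclusions

We have determined the multicast capacity of dense and extended random networks under the generalized physical model, up to constant factors and for every number of destinations. The earlier gaps close once hops of all scales are used and time is shared among them according to the local voids. Interference is treated as noise throughout, so the results do not bound physical-layer cooperation. For unbounded efficiency, we have not determined the order when $s$ grows more slowly than every power of $n$.

## Appendix I. Useful Propositions

Let $X$ have mean $\mu$ and be Poisson, or a sum of independent Bernoulli or hypergeometric variables [16]. We use the Chernoff bounds
$$\mathbb P[X\le\mu/2]\le e^{-\mu/8},\qquad\mathbb P[X\ge2\mu]\le e^{-\mu/3},\qquad\mathbb P[X\ge x]\le2^{-x}\quad(x\ge6\mu).$$

### A. Disjoint Lanes

**Proposition 1.** *Let a rectangle of $j$-cells in a block have $u$ rows, with $uw_j>D_j$. Then it has at least $3u/4$ disjoint horizontal lanes. The same holds for columns and vertical lanes.*

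*Proof:* By Menger's theorem, the largest number of disjoint lanes equals the least size of a set $X$ of open cells meeting every lane. Closing $X$ leaves no lane. By planar duality, a corner-connected path of cells, each closed or in $X$, then joins the top row to the bottom row. This path is not a barrier of span $uw_j$, so $|X|\ge3u/4$. ∎

### B. Interference under Spatial Reuse

**Proposition 2.** *Activate cells of dyadic side $w$ whose index pairs are congruent modulo $3$. Suppose each has at most $q$ transmitters, whose receivers lie in the cell or its eight neighbors. If $q>1$, suppose these receivers are at distance at least $w/8$ from all the cell's transmitters. If any further transmitters add interference at most $I$, every link has rate at least*
$$\frac{c}{q+w^\alpha(1/s+I)}.$$

*Proof:* The signal is at least $(3w)^{-\alpha}$. The link's own cell contributes interference at most $(q-1)(w/8)^{-\alpha}$. The other active cells contribute at most $\sum_{i\ge1}8iq((3i-2)w)^{-\alpha}=O(qw^{-\alpha})$. Finally, $f(z)\ge\min\{1,z\}$. ∎

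### C. Reception by a Separated Set

**Proposition 3.** *Let $W\subset A$, and suppose every node outside $A$ is at distance at least $\operatorname{diam}W$ from $W$. In any pattern,*
$$\sum_{x\in\mathcal T\setminus A:\ Y_x\cap W\ne\emptyset}\min\{1,r_x\}\le3\cdot4^\alpha.$$

*Proof:* Fix $z\in W$. For $y\in W$ and a node $x'\notin A$, the gains $g(|x'-y|)$ and $g(|x'-z|)$ differ by a factor of at most $2^\alpha$. Also $\min\{1,\log_2(1+v)\}\le3v/(1+v)$. Taking $y\in Y_x\cap W$ gives
$$\min\{1,r_x\}\le\frac{3g(|x-y|)}{\sum_{x'\in\mathcal T\setminus A}g(|x'-y|)}\le\frac{3\cdot4^\alpha g(|x-z|)}{\sum_{x'\in\mathcal T\setminus A}g(|x'-z|)}.$$
Now sum over $x$. ∎

### D. Regularity of the Traffic

A *demand* is a pair consisting of a session and one of its terminals.

**Proposition 4.** *If $kt\ge\log n$, then w.h.p. every $J$-cell of an interior block holds $O(kt)$ demands. Under the uniform rule, every node also holds $O(k+\log n)$ demands.*

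*Proof:* Condition on $\Phi$. Such a cell has at most $2w_J^2$ nodes, and hence at most that many sources. Under the uniform rule, each node is a destination of at most $k$ sessions on average.

Under the nearest-node rule, let $y$ be a node of the cell. A point of $Q$ at distance $2w_J$ from $y$ lies in a nonempty $J$-cell, so it has a node nearer than $y$. By convexity, the Voronoi region of $y$ in $Q$ lies within distance $2w_J$ of $y$. The regions of the cell's nodes thus have total area at most $25w_J^2$.

In both cases the mean number of demands in the cell is $O(kt)$. The last Chernoff bound and a union bound over cells and nodes finish the proof. ∎

## Appendix II. Proofs of Lemmas and Theorems

### A. Proof of Lemma 1

A $J$-cell is closed with probability at most $e^{-w_J^2/512}$. It holds more than $2w_J^2$ nodes with probability at most $e^{-w_J^2/3}$. So condition 1 fails with probability at most $H^2e^{-t/512}$.

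Suppose condition 2 fails. For each $j<J$ with $D_j>0$, choose a barrier $P_j$ of span $D_j=u_jw_j$. Let $M_j$ be its number of cells and $Z_j$ its set of closed cells. Let $U$ be the union of the cores of all cells in all the $Z_j$, and let $|U|$ be its area.

**(i) The area controls the path lengths.** Since $M_j\ge u_j$, we have $|Z_j|\ge M_j/4$. Thus $|U|\ge M_jw_j^2/256$ for each $j$, and
$$\sum_jM_j\le256|U|\sum_{j\ge0}w_j^{-2}\le|U|/192.\tag{6}$$

**(ii) The area controls the spans.** By symmetry, assume that the levels whose barriers meet at least $u_j$ rows contribute at least $\tau/2$ to $\sum_jw_jD_j$. Consider only those levels in this step.

At least $u_j/4$ rows contain a cell of $Z_j$. So the projection $\Pi_j$ of the cores of $Z_j$ on the vertical axis has length at least $D_j/32$. The horizontal line at height $y$ meets $U$ in length at least
$$\max_{j:\,y\in\Pi_j}\frac{w_j}8\ \ge\ \frac1{16}\sum_{j:\,y\in\Pi_j}w_j,$$
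because the $w_j$ grow geometrically. Integrating over $y$ gives
$$|U|\ge\frac1{512}\sum_jw_jD_j\ge\frac\tau{1024}.\tag{7}$$

**(iii) Union bound.** The set $U$ is the disjoint union of its maximal cores. Each of these holds fewer nodes than half its area. Hence $U$ holds fewer than $|U|/2$ nodes.

For a fixed collection $(P_j,Z_j)_j$ satisfying (6) and (7), this has probability at most
$$e^{-|U|/8}\le e^{-\tau/2^{14}}\prod_je^{-12M_j}.$$
At each level there are at most $H^216^M$ pairs $(P_j,Z_j)$ with $M_j=M$, and a level may also be absent. Since $\sum_{M\ge1}(16e^{-12})^M\le1$, condition 2 fails with probability at most
$$(1+H^2)^Je^{-\tau/2^{14}}\le H^{3J}H^{-4J}e^{-t/2^{14}}\le e^{-t/2^{14}}.$$
Adding the two failure probabilities proves the lemma. ∎

### B. Proof of Lemma 2

Assume the conclusion of Proposition 4.

**(i) Loads.** A level-$j$ corridor of an interior block is a union of $J$-cells, so it holds $O(kh_{j-1}h_j)$ demands. These are spread evenly over at least $3h_j/(4w_j)$ disjoint lanes. A session's trunks and bridges use a given $0$-cell with probability $O(1/H)$. The relay hops of step 5 add $O(kt)$ at level $J$. The load on a $j$-cell is therefore $O(X_j)$, where
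$$X_0=n/H+kH,\qquad X_j=k\,w_jh_{j-1}\quad(1\le j\le J).$$

Group the relay hops into *classes* by their ordered pair of cells. A level-$j$ class joins two adjacent $j$-cells, or a $j$-cell and one of its children. Assign it to the $j$-cell containing its transmitters. Each $j$-cell receives at most $12$ classes.

Relays are chosen uniformly and independently of the lanes. So within a class, every node has load $O(X_j/w_j^2)$. By the Birkhoff–von Neumann theorem, a nonnegative matrix with row and column sums at most $\Lambda$ is a nonnegative combination of matchings of total weight at most $\Lambda$. Each class thus splits into matchings of total weight $O(X_j/w_j^2)$.

**(ii) Relay hops.** Color the blocks by the parities of their indices, and activate the four colors in turn. Each active good block serves its levels one after another, on its own timetable. At level $j$ it cycles through the nine residue pairs modulo $3$ and the classes of each cell, using the matchings above.

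A good block has at most $2H^2$ nodes, and its receivers lie within $w_0$ of it. Whatever levels the other active blocks are serving, they cause interference at most
$$\sum_{i\ge1}8i\cdot2H^2(iH/2)^{-\alpha}=O(H^{2-\alpha})=O(w_j^{2-\alpha}).$$
The separation of cores lets us apply Proposition 2 with $q=q_j$. Every link has rate $\Omega(1/(w_j^2+w_j^\alpha/s))$, so level $j$ takes time
$$O\!\left(X_j(1+w_j^{\alpha-2}/s)\right).\tag{8}$$
Summing (8) over $j$, and using (4), $w_j^2<4t$ and $\tau\le H$, gives (5) in every good block.

**(iii) Terminal hops.** Serve these in a separate phase, cycling through the residues of the $J$-cells over the whole network. Each $J$-cell has two classes: from its nodes to its sibling's relays, and from its relays to its sibling's nodes. Each class has total load $O(kt)$. Serving one link per class at a time, Proposition 2 with $q=1$ gives the first bound.

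Under the uniform rule, every node has load $O(k+\log n)$ in a class. Matchings and Proposition 2 with $q=q_J$ give the second bound. ∎

### C. Proof of Lemma 3

Let $m=\lceil4\sqrt k\rceil$ and $\ell=\sqrt n/m$. Then $\ell\ge\frac15\sqrt{n/k}\ge\frac15$. Tessellate $Q$ into $m^2$ *fixed* squares of side $\ell$. We apply (3) to the squares of the same infinite grid shifted by a uniform vector $\theta\in[0,\ell)^2$.

**(i) Demand.** Call a fixed square *typical* if its concentric subsquare of side $\ell/5$ holds at least $\ell^2/50$ nodes. Squares are typical independently, with probability bounded below. W.h.p., $\Omega(m^2)$ of them are typical. This follows from the Chernoff bound if $m^2\ge\sqrt n$. Otherwise $\ell^2>\sqrt n$, and w.h.p. all are typical.

W.h.p., at least $n/3$ sources lie outside the $3\times3$ neighborhood of each fixed square, since that neighborhood has area at most $9n/16$. If the square is typical, each of these sessions independently has a destination in it with probability at least $1-e^{-k\ell^2/(100n)}\ge c$. For the nearest-node rule, this holds because every point of the subsquare has its nearest node in the square.

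Thus w.h.p. there are $\Omega(nk)$ pairs of a session and a fixed square such that the square contains a destination and its neighborhood misses the source. A shifted square containing that destination cannot contain the source. Each shifted square meets at most four fixed squares. Hence, for every $\theta$,
$$\sum_A\nu(A)=\Omega(nk),\tag{9}$$
where $A$ ranges over the shifted squares.

**(ii) Supply at moderate rates.** Fix a pattern and write
$$r_x\le(\alpha+1)\min\{1,r_x\}+(r_x-\alpha-1)^+.$$
We bound the contribution of each term to $\mathbb E_\theta\sum_AF(A)$.

For the first term, each node decodes at most one signal. So receivers within distance $1$ of the grid lines contribute $O(N/\ell)$ in expectation. For $i\ge0$, the points of $A$ whose distance from its boundary lies in $[2^i,2^{i+1})$ can be partitioned into $O(\ell/2^i)$ sets of diameter at most $2^i$. By Proposition 3, all these sets together contribute $O(\ell)$ per square. The first term thus contributes $O(n/\ell)$.

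**(iii) Supply at high rates.** Let $d_x$ be the distance from $x$ to its farthest receiver. Let $\rho_x$ be the smaller of $\sqrt n$ and the distance from $x$ to the nearest other transmitter.

The SINR at the farthest receiver is at most $(1+\rho_x/d_x)^\alpha$. If $\rho_x<\sqrt n$, this follows from the nearest interferer. Otherwise it follows from $s\le n^{\alpha/2}$. Therefore
$$(r_x-\alpha-1)^+\le\alpha\log_2^+(\rho_x/d_x).$$
The expected number of shifted squares that meet $Y_x$ and do not contain $x$ is at most $(1+2d_x/\ell)^2-1$. So $x$ contributes $O(\rho_x/\ell+\rho_x^2/\ell^2)$.

The open discs of radius $\rho_x/2$ about the transmitters are disjoint and lie in a square of side $2\sqrt n$. Hence $\sum_x\rho_x^2=O(n)$, and $\sum_x\rho_x=O(n)$ by the Cauchy–Schwarz inequality. The second term also contributes $O(n/\ell)$.

Now sum (3) over $A$, average over $\theta$, and use (9). This gives $\lambda^*nk=O(n/\ell)$, so $\lambda^*=O(1/\sqrt{nk})$. ∎

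### D. Proof of Lemma 4

Let $a^2=(\log n)/50$. Pack at least $n/\log n$ disjoint squares of side $5a$ into $Q$. In each, let $W$ be the concentric square of side $a$, and call the rest the *frame*. The whole square has void probability $n^{-1/2}$. So each of the following events has probability at least $n^{-1/2}/2$ for large $n$:

- (a) the frame is empty and $W$ holds exactly one node;
- (b) the frame is empty and $W$ holds between $a^2/2$ and $2a^2$ nodes.

The squares are independent, so w.h.p. both events occur somewhere. Select one square of each type using $\Phi$ alone.

In case (a), $F(W)\le f(s(2a)^{-\alpha})=O(1/(1+\gamma))$. In case (b), Proposition 3 with $A=W$ gives $F(W)=O(1)$.

Given $\Phi$, $\nu(W)$ is a sum of at least $n/3$ independent indicators. Under the uniform rule, its mean is $\Omega(k)$ in case (a) and $\Omega(\kappa)$ in case (b). Under the nearest-node rule, every point of $W$ has its nearest node in $W$, so the mean is $\Omega(\kappa)$ already in case (a). These means tend to infinity, so w.h.p. $\nu(W)$ is at least half its mean. The lemma follows from (3). ∎

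### E. Proof of Theorem 1

The converse follows from Lemmas 3 and 4, since $\sqrt{nk}$ dominates the other terms when $k\le\sqrt n$.

**(i) The main scheme.** Take $t=2^{16}\log n$, and let $H$ be the least dyadic length that is at least $\max\{2t,\sqrt{n/k}\}$. By Lemma 1, all blocks are good with probability at least $1-2n^{-3}$. They are then all interior. So the hops of Section III-B connect all terminals of each session, and every fragment can follow a spanning tree from its source.

We have $n/H+kH=O(\sqrt{nk}+k\log n)$. If $\log H\le\sqrt{\log n}$, then $\tau=O(t)$ and the last term of (5) is $O(k\gamma)$. Otherwise $H$ exceeds every fixed power of $\log n$, while $\tau=O(\log^2n)$, so that term is $O(kH)$.

Adding the terminal hops, Lemma 2 gives total time
$$O(\sqrt{nk}+k\log n+k\gamma)\quad\text{or}\quad O\big(\sqrt{nk}+(1+\gamma)k\log n\big)$$
under the uniform and nearest-node rules, respectively. This proves the theorem for $k\le n/\log n$. It also covers the uniform rule when $\gamma\ge\log n$.

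**(ii) Flooding.** Let $k>n/\log n$, so $\kappa=n$. For each session choose one node in every $J$-cell, using the source in its own cell. Each chosen node sends the session once to all other nodes of its cell and of the eight neighboring cells. Every cell sends $N$ units.

By Proposition 2 with $q=1$, this takes time $O(n(1+\gamma))$. That settles the nearest-node rule, and the uniform rule when $\gamma\le1$.

**(iii) The remaining case.** Assume the uniform rule, $k>n/\log n$ and $1<\gamma<\log n$. The sources upload their data by terminal hops, in time polylogarithmic in $n$. Level-$J$ hops then bring each fragment to one uniformly chosen relay in every $J$-cell. By (8) with cell load $O(n)$, this takes time $O(n(1+\gamma/\log n))=O(n)$. The $q_J$ relays of each cell now hold complementary shares, of size $1/q_J$, of every session.

These relays next serve the nodes of the sibling cell. Each relay encodes each of its shares with a maximum distance separable erasure code, and always sends fresh symbols. Let $q=\lceil\gamma\rceil\le q_J$. Time-share according to the following experiment.

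- Choose $q$ distinct relays uniformly, and give each an independent uniform session.
- Each node of the sibling cell listens to a uniformly chosen relay among those sending a session it wants, if there is one.
- Relays without listeners stay silent.

With reuse modulo $3$, Proposition 2 gives rate $\Omega(1/\gamma)$.

By Proposition 4, a node $y$ wants $d=O(k)$ sessions. A given relay is assigned a given wanted session with probability $q/(q_JN)$. Conditionally on this, the mean number of other relays sending wanted sessions is at most $qd/N$. By Jensen's inequality, $y$ listens to the given relay with probability at least $1/(1+qd/N)$.

In time $T$, node $y$ therefore collects an amount
$$\Omega\!\left(\frac{Tq}{\gamma\,q_J(N+qd)}\right)$$
of each encoded share it needs. This reaches $1/q_J$, which suffices for decoding, at some $T=O(n+k\gamma)$. ∎

### F. Proof of Theorem 2

The converse is Lemma 3. If $\sqrt{n/k}\ge\log n$, achievability follows from Theorem 1, because $\gamma\to0$.

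Otherwise put $\eta=\max\{6,2(\alpha+1)/\epsilon\}$ and $t=t_1\sqrt{n/k}$, where $t_1$ is a large constant depending on $\eta$. Let $H$ be the least dyadic length that is at least $2t$. By Lemma 1, blocks are bad independently, each with probability at most $e^{-t/2^{15}}$. Since $t=O(\log n)$ and $s\ge n^\epsilon$, Lemma 2 serves all hops of Section III-B in time $O(n/t+kt)=O(\sqrt{nk})$.

**(i) Covering the bad blocks.** Let $b_0$ be the largest power of two with $b_0^{\eta+2}\le e^{t/2^{15}}$. For large $t_1$, we have $b_0\ge8$ and $\log b_0\ge ct$. If $b_0\ge n^{1/\eta}$, then w.h.p. no block is bad and we are done. So assume $b_0<n^{1/\eta}$.

Set $b_{i+1}=b_i^2$, and let $i^*$ be least with $b_{i^*}\ge n^{1/\eta}$. Then $b_{i^*}<n^{1/3}$. For $i\le i^*$, tessellate $Q$ into *$i$-boxes* of side $Hb_i$. A $0$-box is *faulty* if it contains a bad block. An $(i+1)$-box is faulty if at least three of its $b_i^2$ $i$-boxes are faulty.

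An $i$-box is faulty with probability at most $b_i^{-\eta}$. For $i=0$ this is a union bound. The induction step follows from independence and
$$(b_i^2\,b_i^{-\eta})^3\le b_i^{-2\eta},$$
which holds because $\eta\ge6$. So, with probability at least $1-n^{-2/\eta}$, no $i^*$-box is faulty.

*Mark* a faulty $i$-box if its parent $(i+1)$-box is not faulty. Every bad block $S$ lies in a marked box, and we fix one such box $B(S)$. The *zone* of a marked $i$-box is its $5\times5$ neighborhood of $i$-boxes within $Q$. We allow each fragment one broadcast in each zone, from any one of its nodes to all the others.

**(ii) Time spent in zones.** An $(i+1)$-box contains at most two marked $i$-boxes. Color the parents by the parities of their indices. The level-$i$ zones can then be served in eight rounds, with at most one zone per active parent and one transmitter per zone at a time.

Links have length at most $8Hb_i$. Active zones whose parents are at index distance $2r$ in the maximum norm are at least $rHb_i^2/2$ apart. Since $b_i<n^{1/\eta}$ for $i<i^*$, we get
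$$\frac1{\mathrm{SINR}}\le(8Hb_i)^\alpha\Big(n^{-\epsilon}+\sum_{r\ge1}8r\,(rHb_i^2/2)^{-\alpha}\Big)\le\frac C{b_i}.$$
The rate is therefore $\Omega(\log b_i)=\Omega(2^it)$. Each zone has load at most $N$. All levels together take time
$$O\Big(\sum_{i\ge0}\frac n{2^it}\Big)=O(\sqrt{nk}).$$

**(iii) Connectivity.** Fix a fragment. We give every block an *anchor* node. For a good block, take a node of its trunk.

For a bad block $S$, let $i$ be the level of $B(S)$. Its parent has at most two faulty $i$-boxes, so some $i$-box touching $B(S)$ is not faulty. By induction on the level, every non-faulty box contains a good block. Take the anchor of such a block as the anchor of $S$.

Now let $S$ and $S'$ share an edge.

- If both are good, a bridge connects their anchors.
- If only $S$ is bad, the zone of $B(S)$ contains both anchors.
- If both are bad, the zone of the larger of $B(S)$ and $B(S')$ contains both anchors. Either box works when their levels are equal.

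So all anchors are connected through hops and zones.

A terminal in an interior block reaches an anchor by its access chain. Any other terminal lies in a block that equals or touches a bad block $S$. It then shares the zone of $B(S)$ with the anchor of $S$.

Thus all terminals lie in one component. A breadth-first traversal from the source delivers the fragment using each hop and each zone at most once. The total time is $O(\sqrt{nk})$. ∎
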